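\documentclass[journal,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Dual}{\mathbb{A}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Tan}{\mathcal{T}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\Bat}{\mathcal{B}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\softO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rem}{\mathbin{\mathrm{rem}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gcrd}{gcrd}
\DeclareMathOperator{\llcm}{llcm}

\begin{document}
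\title{Tight Bounds on the Cost of Decoding in the Rank, Subspace, and Sum-Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to subpolynomial factors, how many field operations are needed to decode in the rank, subspace, and sum-rank metric. Let $\MM(a,b,c)$ denote the asymptotic cost of an $a\times b$ by $b\times c$ matrix product. We prove that every constant-rate code with $\ell$ blocks of size $m\times n$, linear or not, needs about $\ell\,\MM(m,r,n)$ operations to correct $r\le n/2$ rank errors per block. Every constant-rate subspace code needs about $\MM(n,n,m)$ operations, even if no error occurs. These lower bounds hold over all sufficiently large finite fields, and thus for every cost bound that is independent of the field size. They cover list decoders and random errors. We give decoders that attain both bounds, based on a new root-finding algorithm for skew polynomials. Over every fixed finite field, we show that decoding an explicit family of Gabidulin codes has the same running-time exponent as rectangular matrix multiplication. In particular, these $n\times n$ codes correct $\sqrt n$ rank errors in almost linear time $n^{2+o(1)}$.
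\end{abstract}

\section{Introduction}

\noindent
We study the cost of decoding in three metrics. A word in the \emph{sum-rank metric} is a tuple of $\ell$ matrices in $\Fq^{m\times n}$, where $n\le m$, and its weight is the sum of their ranks. The case $\ell=1$ is the \emph{rank metric}. A word has $N=\ell mn$ symbols, and a code with $q^K$ words has rate $R=K/N$. A \emph{subspace code} is a set of $n$-dimensional subspaces of $\Fq^{n+m}$, with distance $\dim(U+V)-\dim(U\cap V)$. For such codes we put $N=mn$.

Bartz, Jerkovits, Puchinger, and Rosenkilde \cite{BJPR} reduced the decoding of the main code class in each metric to skew polynomial multiplication. For square blocks, this gives about $\ell n^\omega$ operations in $\Fq$, where $\omega$ is the matrix multiplication exponent. In the Hamming metric, by contrast, good codes can be decoded in linear time \cite{Spielman}. This raises the question whether another algorithm, or an entirely different code, can avoid matrix multiplication.

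We show that none can. The cost of decoding is that of one matrix product per block, whose inner dimension is the number of errors.

\subsection{Main Results}

\begin{table*}
\caption{Operations in $\Fq$ for decoding constant-rate codes, up to factors $N^{o(1)}$. The number of errors per block is $r<n/2$, and $\MM$ is defined in Section~\ref{ssec:mm}. The cited statements give the conditions on the parameters. Our subspace decoder corrects $r$ insertions and deletions with a code that could correct $2r$.}
\label{tab:overview}
\centering
\def\arraystretch{1.5}
\begin{tabular}{l|l|l|l}
Metric & From Earlier Work & Our Decoder & Our Lower Bound (All Codes)\\
\hline\hline
Rank, $n\times n$ & $n^2r^{\omega-2}$ (see Section~\ref{ssec:history}) & $\MM(n,r,n)$, Theorems~\ref{thm:decoder} and~\ref{thm:fixed} & $\MM(n,r,n)$, Theorem~\ref{thm:lower}\\
\hline
Sum-rank, $\ell$ blocks $m\times n$ & $\ell mn^{\omega-1}$ \cite{BJPR,Caruso} & $\ell\,\MM(m,r,n)$, Theorem~\ref{thm:decoder} & $\ell\,\MM(m,r,n)$, Theorem~\ref{thm:lower}\\
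\hline
Subspace & $mn^{\omega-1}$ \cite{BJPR} & $\MM(n,n,m)$, Corollary~\ref{cor:subspace} & $\MM(n,n,m)$, Theorem~\ref{thm:lowersub}
\end{tabular}
\end{table*}

Our central result (Theorem~\ref{thm:lower}) is a lower bound for \emph{all} codes. A decoder that corrects $r\le n/2$ rank errors in each block needs
\[
\Omega\big(R\,\ell\,\MM(m,r,n)/\log N\big)
\]
operations. The code may be nonlinear. The decoder may be randomized, may output a list, and need only succeed on a small fraction of random errors. Theorem~\ref{thm:lowersub} is the analog for subspace codes. Both theorems require $q$ to be large in terms of $N$. They therefore constrain every operation count that is independent of $q$, which is the kind of bound given in \cite{BJPR}.

Our second result (Theorem~\ref{thm:decoder}) is a matching algorithm. It decodes Gabidulin codes, linearized Reed--Solomon codes, and their interleavings up to half the minimum distance with $\ell\,\MM(m,r,n)N^{o(1)}$ operations. It applies when $\ell n$ divides $q-1$ and has only small prime factors. Thus these codes, whose distance is optimal, also have optimal decoding speed. See Table~\ref{tab:overview}.

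Our third result (Theorem~\ref{thm:fixed}) concerns a fixed field, such as $\F_2$, and arbitrary algorithms. For every $0<\rho<1$, correcting $n^\rho$ errors in an explicit family of square Gabidulin codes has exactly the running-time exponent of an $n\times n^\rho$ by $n^\rho\times n$ matrix product.

Let $\alpha=\sup\{\rho:\MM(n,n^\rho,n)=n^2\}$ be the dual exponent. The first two results show that constant-rate $n\times n$ codes can correct $n^\rho$ errors with $n^{2+o(1)}$ operations, independently of $q$, \emph{if and only if} $\rho\le\alpha$. Over every field we have $\omega\le9/4$ and $\alpha\ge1/2$ \cite{OpenAI,ABZ}. According to \cite{Thin}, Vassilevska Williams has proved $\alpha\le1/2$, building on a lower-bound argument of OpenAI. We have not checked that proof, and none of our theorems uses it. Granting it, the threshold for almost linear decoding is $n^{1/2+o(1)}$ errors, and no asymptotically good square rank-metric code has an almost linear decoder in this model.

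\subsection{The Studied Codes and Their Decoders}\label{ssec:history}

Gabidulin codes \cite{Delsarte,Gabidulin,Roth} attain the Singleton bound in the rank metric. Lifting them gives subspace codes for network coding \cite{KK,SKK}. Linearized Reed--Solomon codes \cite{MP} extend them to the sum-rank metric.

For $n\times n$ Gabidulin codes of distance $2r+1$, syndrome decoding \cite{SKK} with the randomized root finder of \cite{SR} costs $\softO(rn^2)$ operations in $\Fq$. Fast skew polynomial arithmetic gives $n^{\omega+o(1)}$ \cite{PW,CLB2}. The corresponding bounds in the other two metrics are due to \cite{BJPR}, and for linearized Reed--Solomon codes also to Caruso \cite{Caruso}. For $m>n$, Table~\ref{tab:overview} applies these decoders to each constituent word.

Ye, Cao, and Qiu \cite{YCQ} multiply skew polynomials of degree $r$ with about $nr^{\omega-1}$ operations. Solving the key equation with this method and then extending the syndrome sequence gives about $n^2r^{\omega-2}$, the best bound we can derive from earlier tools. At $r=\sqrt n$ and with exponent $9/4$, this is $n^{2.125}$, while our decoder needs $n^{2+o(1)}$.

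\subsection{History of the Computational Tools}

Chen and Ye \cite{CY} proved that skew polynomial multiplication is as hard as matrix multiplication. This limits one decoding method only. The closest work to our lower bound is that of B\"urgisser, Karpinski, and Lickteig \cite{BKL} on problems of linear algebra, and that of Andrews \cite{Andrews}. Andrews showed in characteristic zero that a nonzero polynomial vanishing on all matrices of rank $r$ is as hard as multiplying square matrices of size $\Omega(r)$. A bound of this type does not grow with $\ell$, $m$, or $n$, and it is below the input size for $r<n^{8/9}$. We know of no earlier bound that relates the decoding of arbitrary codes to matrix multiplication.

Our proof uses Strassen's second-order expansion of a program \cite{Strassen73}, Sch\"onhage's bound for direct sums \cite{Schonhage}, and a supermodularity argument of the kind that underlies Harder--Narasimhan filtrations.

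Our decoder solves its key equation by the approximant basis algorithm of \cite{BJPR}. It multiplies skew polynomials through band matrices, following \cite{BBH,CY}, and computes powers by the doubling idea of \cite{GS}. The new ingredients are a descent through subfields for root finding, and the use of a matrix form of Forney's formula \cite{Forney} to obtain the error in factored form.

\subsection{Reader's Guide}

Section~\ref{sec:prelim} fixes the cost model and collects known tools. Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:upper} gives the decoders. They can be read in either order. Section~\ref{sec:fixed} treats fixed fields, and Section~\ref{sec:conclusion} discusses limitations and open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cost Model}

Our upper bounds count all arithmetic operations and zero tests in $\Fq$. Constants that depend only on the code are precomputed, and $\softO(\cdot)$ hides powers of $\log N$. The lower bounds hold in the following more generous model.

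\begin{definition}
A \emph{program} takes a vector over $\Fq$ as input. In each step it forms an affine-linear combination, a product, or a quotient of earlier values, or it branches on whether an earlier value is zero. It outputs a list of words whose entries are computed values. Its \emph{cost} is the largest number of products, quotients, and tests on a branch. A randomized program of cost $T$ is a distribution over programs of cost at most $T$.
\end{definition}

Linear operations are free. Hence, for a code with a linear encoder, it makes no difference whether the decoder outputs the message or the codeword. We always ask for the codeword.

\subsection{Matrix Multiplication}\label{ssec:mm}

Let $\langle a,b,c\rangle$ be the bilinear map that multiplies an $a\times b$ by a $b\times c$ matrix. The \emph{tensor rank} of a bilinear map is the least number of products of two linear forms, one in each argument, whose span contains all its coordinates. Let $\omega(\cdot,\cdot,\cdot)$ be the rectangular matrix multiplication exponent, which depends only on the characteristic of the field. For real $a,b,c\ge1$ we put
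\[
\MM(a,b,c):=2^{\omega(\log_2a,\,\log_2b,\,\log_2c)}.
\]
Thus $\MM(n,n^\rho,n)=n^{\omega(1,\rho,1)}$. For integers, $\MM(a,b,c)$ is the asymptotic tensor rank of $\langle a,b,c\rangle$. We use the following standard facts \cite{LR}, \cite[Ch.~15]{BCS}, in which $s\ge1$ is real.
\begin{itemize}
\item[(M1)] For fixed $\eps>0$, the map $\langle a,b,c\rangle$ can be computed with $O(\MM(a,b,c)(abc)^\eps)$ operations. The constant is uniform, by rounding the shape to a finite grid.
\item[(M2)] $\MM$ is symmetric and nondecreasing, $\MM(a,b,c)\ge ab$, and $\MM(a,sb,c)\le s\,\MM(a,b,c)$.
\item[(M3)] The direct sum of $\ell$ copies of $\langle a,b,c\rangle$ has tensor rank at least $\ell\,\MM(a,b,c)$ \cite{Schonhage}.
\item[(M4)] $\MM(sa,sb,sc)\ge s^2\MM(a,b,c)$. This follows from Strassen's degeneration of $\langle k,k,k\rangle$ to $\lceil 3k^2/4\rceil$ independent products \cite{Strassen87}.
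\end{itemize}
We also fix $\tau\in(2,3]$ and an algorithm that multiplies $k\times k$ matrices at cost $O(k^\tau)$. It is used only as a black box. Gaussian elimination on an $n\times k$ matrix with $k\le n$ then costs $O(nk^{\tau-1})$ \cite{IMH}.

\subsection{Skew Polynomials and Their Evaluations}\label{ssec:skew}

In the rest of this section and in Section~\ref{sec:upper}, we assume
\begin{equation}\label{eq:setting}
m=hn,\qquad L:=\ell n\ \text{ divides }\ q-1,\qquad q>4L,
\end{equation}
where $h$ is an integer. Let $P$ be the largest prime factor of $L$.

Let $\xi\in\Fq$ have order $L$, and put $\zeta=\xi^\ell$. Let $\K=\F_{q^n}$, and let $\sigma$ generate its Galois group over $\Fq$. Choose $y\in\K^*$ with $\sigma(y)=\zeta y$. Then $y^n\in\Fq$, and $1,y,\dots,y^{n-1}$ is a basis of $\K$. In this basis, field operations and powers of $\sigma$ cost $\softO(n)$. We use it to identify $\K$ with $\Fq^n$.

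The ring $\Ring=\K[x;\sigma]$ is defined by $xu=\sigma(u)x$ for $u\in\K$. We write $f\rem g$ for the remainder of $f$ modulo the left ideal $\Ring g$. Greatest common right divisors and least common left multiples are denoted by $\gcrd$ and $\llcm$.

For $a\in\Fq^*$ and $f=\sum_if_ix^i$, let
\[
f[a]:=\textstyle\sum_if_i\,a^i\sigma^i\ \in\ \mathrm{End}_{\Fq}(\K)=\Fq^{n\times n}.
\]
The map $f\mapsto f[a]$ is a surjective ring homomorphism, and its kernel is generated by the central element $x^n-a^n$. By the Chinese remainder theorem,
\begin{equation}\label{eq:iso}
\Ring/(x^L-1)\cong(\Fq^{n\times n})^\ell,\qquad f\mapsto\big(f[\xi^b]\big)_{0\le b<\ell}.
\end{equation}
We have $f[\xi^b](y^j)=y^j\sum_if_i\,\xi^{i(b+\ell j)}$. So \eqref{eq:iso} and its inverse are Fourier transforms of length $L$ and cost $\softO(Ln)$.

For a column vector $F\in\Ring^h$, we stack the images of its entries to obtain $F[a]\in\Fq^{m\times n}$. We write $\wt(F)$ for the sum of the ranks of the matrices $F[\xi^b]$.

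\begin{lemma}\label{lem:gcrd}
Let $F\in\Ring^h$ and $I\subseteq\{0,\dots,\ell-1\}$. Let $g$ be a $\gcrd$ of the entries of $F$ and of $\prod_{b\in I}(x^n-\xi^{bn})$. Then $\ker g[\xi^b]=\ker F[\xi^b]$ for $b\in I$, and
\[
\deg g=\textstyle\sum_{b\in I}\dim\ker F[\xi^b].
\]
In particular, a nonzero element of $\Ring/(x^L-1)$ with $k$ consecutive zero coefficients has weight greater than $k$.
\end{lemma}

\begin{proof}
The image of $\Ring g$ in block $b$ is the left ideal of matrices that vanish on $\ker F[\xi^b]$. It has codimension $n\dim\ker F[\xi^b]$. These codimensions add up to $\dim_{\Fq}\Ring/\Ring g=n\deg g$. For the last claim, multiply on the right by a power of the unit $x$ to obtain a representative of degree less than $L-k$.
\end{proof}

For a subspace $U\subseteq\K$, the polynomials $f$ with $f[1](U)=0$ form a left ideal. Its monic generator has degree $\dim U$ and is called the \emph{annihilator} of $U$.

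\subsection{Cost of Skew Polynomial Arithmetic}

We use the two cost functions
\[
\Mul(t):=nt\min\{n,t\}^{\tau-2},\qquad \Bat(t):=\tfrac tn\,\MM(m,n,n).
\]
Below, all degrees are $O(L)$ and $\eps>0$ is arbitrary.

\begin{lemma}\label{lem:mult}
Let $F\in\Ring^h$ and $f\in\Ring$ have degree at most $t$. Then $Ff$ can be computed with $O(\Bat(t)N^\eps)$ operations. For $h=1$, it can be computed with $\softO(\Mul(t))$ operations.
\end{lemma}

\begin{proof}
First let $t\le n$. Regard the coefficients as polynomials in $y$ of degree less than $n$, and postpone the reduction of $y^n$. Fix $\kappa_0\in\Fq^*$ with $\kappa_0^n\ne1$. The coefficients of the product are determined by their values at the $2n$ points $\kappa\zeta^u$, where $\kappa\in\{1,\kappa_0\}$ and $0\le u<n$. The $k$-th coefficient takes the value
\[
\textstyle\sum_iF_i(\kappa\zeta^u)\,f_{k-i}(\kappa\zeta^{u+i}).
\]
This is the $(u,u+k)$ entry of the product of the band matrices $(F_{v-u}(\kappa\zeta^u))_{u,v}$ and $(f_{v'-v}(\kappa\zeta^v))_{v,v'}$. So we need $O(n/t)$ products $\langle ht,t,t\rangle$ and $\softO(hnt)$ further operations. By (M4), $(n/t)\MM(ht,t,t)\le\Bat(t)$.

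For $t>n$, write both factors as polynomials in the central element $x^n$, with coefficients of degree less than $n$. Evaluation and interpolation at $O(t/n)$ points of $\Fq$ reduce the product to $O(t/n)$ products of degree less than $n$.
\end{proof}

Left and right division, $\gcrd$, and $\llcm$ in degree $t$ reduce deterministically to multiplication and cost $\softO(\Mul(t))$ \cite{CLB1,CLB2}. By \cite[Theorem~11 and Lemma~1]{BJPR}, the same bound holds for the following task: given $s\in\Ring$, find a nonzero pair $(f,f')$ with $sf\equiv f'\bmod x^{2t}$ that minimizes $\max\{\deg f,\,1+\deg f'\}$.

\begin{lemma}\label{lem:eval}
Given $F\in\Ring^h$ of degree at most $t$ and $t$ pairs $(a_j,u_j)\in\Fq^*\times\K^*$, all values $F[a_j](u_j)$ can be computed within the bounds of Lemma~\ref{lem:mult}.
\end{lemma}

\begin{proof}
Put $d_j=x-a_j\sigma(u_j)/u_j$. Then $d_j[a_j](u_j)=0$, so $F[a_j](u_j)=(F\rem d_j)u_j$. As in \cite{BJPR}, we build the binary tree of $\llcm$s of the $d_j$ and reduce $F$ down this tree. To divide a vector $F$ of degree at most $k$ by $d$, write $x^k=dd'+d''$ with $\deg d''<\deg d$. The quotient is the polynomial part of $Fd'x^{-k}$. Each node thus needs two products as in Lemma~\ref{lem:mult}, and the degrees on each level add up to $O(t)$. For the first bound, note that $\Mul(t)\le\Bat(t)n^{\tau-\omega}$ and that $\tau$ may be chosen close to $\omega$.
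\end{proof}

\section{Lower Bounds for All Codes}\label{sec:lower}

We do not assume \eqref{eq:setting} in this section. The idea is that the output of a decoder does not change when the error moves along the variety of low-rank matrices. The curvature of this variety is a matrix product, so the second derivative of the decoder has to cancel a part of that product. The rate of the code forces this part to be large, and symmetry then gives the whole product.

\subsection{From Decoders to Bilinear Maps}

Let $\Dual=\Fq[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$. A code is only a finite set, but the first lemma provides it with a tangent space $\Tan$. In it, $\theta$ describes the action of the channel.

\begin{lemma}\label{lem:tangent}
Let $Y(C,\theta)$ be a polynomial map of degree at most $3$ in $C\in\Fq^N$ and $\theta\in\Fq^M$. Let $1\le K\le N$ be an integer and $\delta>0$. Let $\Code\subseteq\Fq^N$ and $\Theta\subseteq\Fq^M$ satisfy $|\Code|\ge\delta q^K$ and $|\Theta|\ge q^M/2$. Suppose that, for uniform $(C,\theta)\in\Code\times\Theta$, a randomized program of cost $T$ maps $Y(C,\theta)$ to a list of at most $J$ words that contains $C$ with probability at least $\delta$.

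If $q$ is large enough in terms of $N,M,T,J,\delta$, then there are a program $\Phi$ of cost at most $T$ without tests, a pair $(C_0,\theta_0)\in\Code\times\Theta$, and a subspace $\Tan\subseteq\Fq^N$ with $\dim\Tan\ge K$ such that the following holds. The program $\Phi$ does not divide by zero on $Y(C_0,\theta_0)$, and
\begin{equation}\label{eq:formal}
\Phi\big(Y(C_0+\epsilon_1C_1,\theta)\big)=C_0+\epsilon_1C_1
\end{equation}
for all $C_1\in\Tan$ and all $\theta\in\Dual^M$ with constant term $\theta_0$.
\end{lemma}

\begin{proof}
By averaging, we can fix the random choices, a branch, and a list position that give the correct word on a set $X\subseteq\Code\times\Theta$ of density at least $\eta=\delta/(2^TJ)$. Let $\Phi$ be this branch with its tests removed.

Write all values on the branch over a common denominator. Each product or quotient at most doubles the degrees. Hence $\Phi=\Psi/\Delta$ with polynomials of degree at most $2^T$, where $\Delta$ is nonzero on every input that causes no division by zero. The map
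\[
H(C,\theta)=\Psi(Y(C,\theta))-\Delta(Y(C,\theta))\,C
\]
has degree at most $D=3\cdot2^T+1$ and vanishes on $X$.

Call $C$ \emph{heavy} if $(C,\theta)\in X$ for at least an $\eta/2$ fraction of all $\theta\in\Theta$. If $q>4D/\eta$, then $H(C,\cdot)$ is the zero polynomial for every heavy $C$, by the Schwartz--Zippel lemma. The pairs in $X$ with heavy $C$ have density at least $\eta/2$. So some $\theta_0$ is paired in $X$ with a set $\mathcal H$ of at least $\eta\delta q^K/2$ heavy codewords.

Expand the coordinates of $H$ in $\theta$. Their coefficients are polynomials $H_1,\dots,H_s$ in $C$, where $s\le N(D+1)^M$, and they all vanish on $\mathcal H$. Suppose that their Jacobian has rank at least $k=N-K+1$ at every point of $\mathcal H$. Then each such point is a nonsingular solution of $k$ of the equations in $k$ of the variables, once the other $K-1$ variables are fixed. B\'ezout's theorem gives
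\[
|\mathcal H|\le(2sD)^Nq^{K-1},
\]
which is false for large $q$.

Hence, at some $C_0\in\mathcal H$, the kernel $\Tan$ of the Jacobian has dimension at least $K$. For $C_1\in\Tan$, all $H_i(C_0+\epsilon_1C_1)$ vanish, so $H(C_0+\epsilon_1C_1,\theta)=0$ for every $\theta$. If $\theta$ has constant term $\theta_0$, then the value of $\Delta$ is a unit of $\Dual$, and \eqref{eq:formal} follows.
\end{proof}

The next lemma is a form of Strassen's argument \cite{Strassen73}.

\begin{lemma}\label{lem:second}
Let $\Phi$ be a program of cost $T$ without tests that does not divide by zero on $Y_0$. There are a linear map $\Phi'$ and a bilinear map $\Phi''$ of tensor rank at most $2T$ such that
\begin{multline*}
\Phi(Y_0+\epsilon_1Y_1+\epsilon_2Y_2+\epsilon_1\epsilon_2Y_3)=\Phi(Y_0)+\epsilon_1\Phi'(Y_1)\\
+\epsilon_2\Phi'(Y_2)+\epsilon_1\epsilon_2\big(\Phi'(Y_3)+\Phi''(Y_1,Y_2)\big).
\end{multline*}
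\end{lemma}

\begin{proof}
By induction, every intermediate value $a$ has an expansion of this form, with parts $a_0,a',a''$. Linear steps combine these parts linearly. If $c=ab$, then $c'=a_0b'+b_0a'$ and
\[
c''=a_0b''+b_0a''+a'(Y_1)b'(Y_2)+b'(Y_1)a'(Y_2).
\]
For a quotient $a=c/b$, solve these equations for $a'$ and $a''$, using $b_0\ne0$. In both cases only two new products appear.
\end{proof}

The last lemma passes from a subspace to an invariant subspace.

\begin{lemma}\label{lem:cover}
Let a finite group $G$ act linearly on a space $V$ of dimension at most $N$. Let $W\subseteq V$ be a subspace and $0<\lambda<1$. Then there is a $G$-invariant subspace $S$ such that $\dim W/(W\cap S)\le\lambda N$ and $S$ is the sum of $\lceil\lambda^{-1}\ln 2N\rceil$ translates of $W\cap S$.
\end{lemma}

\begin{proof}
For a subspace $S$, let
\[
\phi(S)=\mathbb E_{g\in G}\dim(S\cap gW)-\lambda\dim S.
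\]
We have $\phi(S+S')+\phi(S\cap S')\ge\phi(S)+\phi(S')$. So a sum of maximizers of $\phi$ is a maximizer. The largest maximizer $S$ is therefore unique, and hence invariant. The inequality $\phi(V)\le\phi(S)$ gives the first claim.

For $S'\subseteq S$, the inequality $\phi(S')\le\phi(S)$ shows that some $g$ satisfies
\[
\dim(S\cap gW)-\dim(S'\cap gW)\ge\lambda\dim S/S'.
\]
Adding $g(W\cap S)$ to $S'$ thus multiplies its codimension in $S$ by at most $1-\lambda$. Starting from $S'=0$, the codimension is below $1$ after the stated number of steps.
\end{proof}

\subsection{The Rank and Sum-Rank Metric}

\begin{theorem}\label{thm:lower}
For all $N$, $J$, and $\delta>0$, there is a $q_0$ such that the following holds for $q\ge q_0$. Let $1\le r<n\le m$ and $N=\ell mn$. Let $\Code\subseteq(\Fq^{m\times n})^\ell$ be any set of at least $q^K$ words, where $K\ge1$ is an integer, and put $R=K/N$. Let $C\in\Code$ be uniform, and let $E$ consist of $\ell$ independent uniform matrices of rank $r$. If a randomized program of cost $T$ maps $C+E$ to a list of at most $J$ words that contains $C$ with probability at least $\delta$, then
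\[
T\ \ge\ \frac{R}{6\ln2N}\;\ell\;\MM(m-r,\,r,\,n-r).
\]
\end{theorem}

For $r\le n/2$, the last factor is at least $\MM(m,r,n)/4$ by (M2).

\begin{proof}
We may assume $T\le N^2$, so $q_0$ need not depend on $T$. Let $\Theta$ be the set of tuples $(A_b,G_b,B_b)_{0\le b<\ell}$ with $A_b\in\Fq^{(m-r)\times r}$, $G_b\in\mathrm{GL}_r(\Fq)$, and $B_b\in\Fq^{r\times(n-r)}$. Put
\[
E_b(\theta)=\begin{bmatrix}G_b&G_bB_b\\A_bG_b&A_bG_bB_b\end{bmatrix}.
\]
This parametrizes bijectively the errors of rank $r$ in each block whose upper left corners are invertible. For large $q$, these are all but a $\delta/2$ fraction of the errors. So Lemma~\ref{lem:tangent} applies to $Y=C+E(\theta)$, with $\delta/2$ in place of $\delta$. Let $\Phi'$ and $\Phi''$ be given by Lemma~\ref{lem:second} at $Y(C_0,\theta_0)$, and now let $(A_b,G_b,B_b)_b$ denote $\theta_0$.

\emph{First order.} Taking $\theta=\theta_0$ in \eqref{eq:formal} shows that $\Phi'$ is the identity on $\Tan$. Hence $\Phi'$ has rank at least $K$. Taking $C_1=0$ shows that $\Phi'$ vanishes on the image of the differential of $E(\cdot)$ at $\theta_0$. Since the $G_b$ are invertible, this image contains words with arbitrary entries outside the lower right corners. Let $\mathcal Z\cong(\Fq^{(m-r)\times(n-r)})^\ell$ be the space of words supported on these corners. It follows that the restriction of $\Phi'$ to $\mathcal Z$ has rank at least $K$. Its coordinates span a space $W\subseteq\mathcal Z^*$ with $\dim W\ge K$.

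\emph{Second order.} Take $C_1=0$ and
\[
\theta=\big(A_b+\epsilon_1X_bG_b^{-1},\ G_b,\ B_b+\epsilon_2X_b'\big)_b
\]
with arbitrary matrices $X_b$ and $X_b'$. Then $Y_1$ is linear in $X$, $Y_2$ is linear in $X'$, and $Y_3=XX':=(X_bX_b')_b\in\mathcal Z$. The coefficient of $\epsilon_1\epsilon_2$ in \eqref{eq:formal} gives
\[
\Phi'(XX')=-\Phi''(Y_1,Y_2).
\]
So the bilinear forms $\psi(XX')$, $\psi\in W$, lie in the span of $2T$ products.

\emph{Symmetry.} Let $G$ be the group that acts on $\mathcal Z$ by permuting the blocks and by multiplying each block on both sides by invertible matrices. For $q>2$ this action is irreducible: scaling isolates a single block, and the invertible matrices span all matrices. Apply Lemma~\ref{lem:cover} to $W\subseteq\mathcal Z^*$ with $\lambda=R/2$. Then $W\cap S\ne0$, so $S=\mathcal Z^*$. Hence $\mathcal Z^*$ is the sum of $k\le3R^{-1}\ln2N$ translates of $W$.

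For $g\in G$, the tuple $g(XX')$ is the blockwise product of a linear image of $X$ and a linear image of $X'$. So each translate of $W$ also needs only $2T$ products. The direct sum of $\ell$ copies of $\langle m-r,r,n-r\rangle$ therefore has tensor rank at most $2Tk$, and (M3) finishes the proof.
\end{proof}

\subsection{The Subspace Metric}

In random linear network coding, the receiver obtains a random basis of the transmitted space even if no error occurs. The next theorem shows that the redundancy of a code cannot make it much cheaper to undo this mixing.

\begin{theorem}\label{thm:lowersub}
For all $N$, $J$, and $\delta>0$, there is a $q_0$ such that the following holds for $q\ge q_0$. Let $2\le n\le m$ and $N=mn$. Consider any set of at least $q^K$ subspaces of dimension $n$ in $\Fq^{n+m}$, where $K\ge1$ is an integer, and put $R=K/N$. Suppose that a randomized program of cost $T$ receives a uniform basis of a uniform codeword. If it outputs a list of at most $J$ matrices that contains the reduced echelon basis with probability at least $\delta$, then
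\[
T\ \ge\ \frac{R^3}{100\ln^22N}\;\MM(n,n,m).
\]
\end{theorem}

\begin{proof}
Again we may assume $T\le N^2$. For some set of pivot columns, the probability that the codeword has these pivots and is decoded correctly is at least $\delta2^{-n-m}$. Keep only the codewords with these pivots. After permuting columns, their echelon bases are $[I\mid C]$ with $C\in\Fq^{n\times m}$. Apply Lemmas~\ref{lem:tangent} and~\ref{lem:second} to $Y=\theta\,[I\mid C]$ and $\Theta=\mathrm{GL}_n(\Fq)$, with $\delta2^{-n-m}$ in place of $\delta$.

Put $\pi(X)=\Phi'([0\mid\theta_0X])$, and take $\theta=\theta_0(I+\epsilon_2A)$ in \eqref{eq:formal}. The coefficient of $\epsilon_1$ shows that $\pi$ is the identity on $\Tan$. The coefficient of $\epsilon_1\epsilon_2$ shows that $(A,C_1)\mapsto\pi(AC_1)$ has tensor rank at most $2T$ on $\Fq^{n\times n}\times\Tan$.

Write $(B,X)=\mathrm{tr}(B^\top X)$. Let $\Tan'$ be the space of all $B$ for which the form $(B,\cdot)$ factors through $\pi$. Then the pairing $(\cdot,\cdot)$ has rank at least $K$ on $\Tan'\times\Tan$, and the trilinear form $(B,AC_1)$ has tensor rank at most $2T$ for $B\in\Tan'$ and $C_1\in\Tan$.

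Let $\mathrm{GL}_n(\Fq)$ act on $\Fq^{n\times m}$ from the left. Apply Lemma~\ref{lem:cover} with $\lambda=R/4$ to $\Tan$ and to $\Tan'$. We obtain invariant subspaces $S$ and $S'$, each a sum of $k\le5R^{-1}\ln2N$ translates. Since $(g'B,AgC_1)=(B,g'^\top Ag\,C_1)$, the trilinear form has tensor rank at most $2Tk^2$ for $B\in S'$ and $C_1\in S$.

By invariance, $S$ and $S'$ consist of all matrices with rows in some subspaces $U$ and $U'$ of $\Fq^m$. The pairing has rank at least $K-2\lambda N=K/2$ on $S'\times S$. Hence the standard inner product has rank $m'\ge K/(2n)=Rm/2$ on $U'\times U$. Restricting to $m'$ pairs of dual vectors turns the trilinear form into $\langle n,n,m'\rangle$. By (M3) and (M2), $2Tk^2\ge(R/2)\MM(n,n,m)$.
\end{proof}

\section{Decoding at the Optimal Speed}\label{sec:upper}

We return to the setting \eqref{eq:setting}. Let $1\le r<n/2$ and $t=\ell r$. Let $\Code\subseteq(\Fq^{m\times n})^\ell$ be the image under \eqref{eq:iso} of
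\[
\{F\in\Ring^h:\ \deg F<L,\ \ F\equiv0\bmod x^{2t}\}.
\]
This is an $h$-interleaved linearized Reed--Solomon code, and it is a Gabidulin code for $h=\ell=1$. It has rate $1-2r/n$ and is encoded with $\softO(N)$ operations. By Lemma~\ref{lem:gcrd}, its minimum distance is at least $2t+1$, which meets the Singleton bound.

\subsection{The Computational Problems Behind Decoding}

Let $E=(E_b)_b$ be an error of weight $w\le t$, distributed arbitrarily over the blocks. It corresponds to a vector $e\in\Ring^h$ of degree less than $L$. The \emph{syndrome} $s=e\bmod x^{2t}$ is obtained from the received word by inverting \eqref{eq:iso}.

Let $g$ be a $\gcrd$, not necessarily monic, of $1-x^L$ and the entries of $e$. It has degree $L-w$ by Lemma~\ref{lem:gcrd}. Define $\Omega\in\Ring^h$ and $\Gamma\in\Ring$ by
\begin{equation}\label{eq:locator}
e=\Omega g,\qquad 1-x^L=\Gamma g=g\Gamma.
\end{equation}
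The two factors commute because their product is central. We call $\Gamma$ a \emph{locator} of $e$. It is unique up to a nonzero scalar on the right. We have $\deg\Omega<\deg\Gamma=w$, and \eqref{eq:locator} gives the key equation
\begin{equation}\label{eq:key}
s\,\Gamma\equiv\Omega\mod x^{2t}.
\end{equation}

\begin{lemma}\label{lem:key}
If $\deg f\le t$ and $sf\bmod x^{2t}$ has degree less than $t$, then $f\in\Gamma\Ring$.
\end{lemma}

\begin{proof}
Reducing $ef$ modulo $x^L-1$ does not change the coefficients of $x^t,\dots,x^{2t-1}$, and these are zero. Each entry of $ef$ has weight at most $t$, so it is zero modulo $x^L-1$ by Lemma~\ref{lem:gcrd}. Hence $gf\in(1-x^L)\Ring=g\Gamma\Ring$, and we cancel $g$.
\end{proof}

For $h=1$, a minimal solution of \eqref{eq:key} therefore yields a locator, at cost $\softO(\Mul(t))$. Recovering $e$ from $\Gamma$ and $\Omega$ by division would be too slow. We instead compute a rank factorization of each $E_b$. For $f\in\Ring$, put $\dot f=\sum_ii\,f_ix^i$.

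\begin{lemma}\label{lem:forney}
Let $a=\xi^b$. Let the columns of $U_b$ be a basis of the right kernel of $\Gamma[a]$, and let the rows of $Z_b$ be a basis of its left kernel. Then $D_b=Z_b\,\dot\Gamma[a]\,U_b$ is invertible, and
\[
E_b=-L\cdot\big(\Omega[a]\,U_b\big)\cdot\big(D_b^{-1}Z_b\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:locator}, $\Gamma[a]g[a]=g[a]\Gamma[a]=0$. So $g[a]=U_bMZ_b$ for a square matrix $M$. The map $f\mapsto\dot f$ is a derivation of $\Ring$, hence $\dot g\Gamma+g\dot\Gamma=-Lx^L$. Evaluating at $a$ and multiplying by $U_b$ on the right gives $U_bMD_b=-LU_b$, that is, $MD_b=-LI$. Since $L$ divides $q-1$, it is nonzero in $\Fq$. The claim follows from $E_b=\Omega[a]g[a]$.
\end{proof}

It remains to find the kernels.

\begin{problem}[Root Finding]\label{prob:roots}
Given a nonzero $\Lambda\in\Ring$ of degree at most $t$ and $a\in\{\xi,\xi^{-1}\}$, compute a basis of $\ker\Lambda[a^b]$ for every $b$ for which this kernel is nonzero.
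\end{problem}

Left kernels are an instance of the same problem. Put $\Gamma^*=\sum_ix^{w-i}\Gamma_i$, and let $\Tr$ be the trace of $\K$ over $\Fq$. For $u,z\in\K$ we have
\[
\Tr\big(z\,\Gamma[a](u)\big)=a^w\Tr\big(\sigma^w(u)\,\Gamma^*[a^{-1}](z)\big).
\]
So the left kernel of $\Gamma[a]$ consists of the forms $\Tr(z\,\cdot)$ with $z\in\ker\Gamma^*[a^{-1}]$. As $\Tr(y^i)=0$ unless $n\mid i$, converting $z$ into a row vector costs $O(n)$.

\subsection{A New Algorithm for Root Finding}

The direct method applies Gaussian elimination to an $n\times n$ matrix, which already exceeds our budget. Algorithm~\ref{alg:descend} projects the unknown root space to a subfield in several ways. The annihilators of the projections can be computed without knowing any root. The projections then confine the root space to a space of small dimension.

\begin{lemma}\label{lem:power}
If $\deg\Lambda=w\ge1$ and $j\le L$, then $x^j\rem\Lambda$ can be computed with $\softO(\Mul(w))$ operations.
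\end{lemma}

\begin{proof}
Let $\varrho_j=x^j\rem\Lambda$, and let $\sigma$ act on coefficients. Modulo $\Ring\Lambda$, we have $x^{i+j}\equiv x^j\varrho_i=\sigma^j(\varrho_i)x^j\equiv\sigma^j(\varrho_i)\varrho_j$. So $O(\log L)$ products and divisions suffice.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsf{Descend}}\label{alg:descend}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{$\K=\Fq(y)$ of degree $n$ and the annihilator $\Lambda$ of a subspace $U\subseteq\K$}
\Output{A basis of $U$}
\lIf{$\Lambda=1$}{\Return the empty basis}
\lIf{$n=1$}{\Return $(1)$}
$p\gets$ a prime factor of $n$, and $n'\gets n/p$\;
\For{$i=0,\dots,p-1$}{
$\pi_i\gets\big(p^{-1}y^{-i}\sum_{j<p}\zeta^{-ijn'}x^{jn'}\big)\rem\Lambda$\;
$\Lambda_i\gets$ monic generator of $\{f:f\pi_i\in\Ring\Lambda\}$\;
$B_i\gets\textsf{Descend}(\Fq(y^p),\Lambda_i)$\;
}
$B\gets[\,B_0\mid yB_1\mid\dots\mid y^{p-1}B_{p-1}\,]$\;
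$X\gets$ basis of the right kernel of $\Lambda[1]\,B$\;
\Return{$BX$}
\end{algorithm}

\begin{theorem}\label{thm:roots}
Algorithm~\ref{alg:descend} is correct and uses $\softO(P^2nw^{\tau-1})$ operations, where $w=\dim U$. Problem~\ref{prob:roots} can be solved deterministically with $\softO(P^2\Mul(t))$ operations.
\end{theorem}

\begin{proof}
The field $\K'=\Fq(y^p)$ has degree $n'$, and $\sigma(y^p)=\zeta^py^p$. So the setting of Section~\ref{ssec:skew} is preserved. Every $u\in\K$ is uniquely a sum $\sum_{i<p}y^iu_i$ with $u_i\in\K'$.

Before reduction, the polynomial that defines $\pi_i$ sends $y^k$ to $y^{k-i}$ if $k\equiv i\bmod p$, and to $0$ otherwise. Since $\Lambda$ vanishes on $U$, we get $\pi_i[1](u)=u_i$ for $u\in U$. Let $U_i\subseteq\K'$ be the image of $U$ under this map. A polynomial $f$ vanishes on $U_i$ exactly when $f\pi_i\in\Ring\Lambda$, so $\Lambda_i$ is the annihilator of $U_i$. The annihilator formed over $\K'$ is monic of the same degree, so the two agree and the recursive call is valid. The columns of $B$ are a basis of $\bigoplus_iy^iU_i$, which contains $U$. Hence $BX$ is a basis of $U$.

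The $\pi_i$ are computed by Lemma~\ref{lem:power}. If $\pi_i=0$, then $\Lambda_i=1$. Otherwise $\Lambda_i\pi_i$ is an $\llcm$ of $\pi_i$ and $\Lambda$. The matrix $B$ has at most $\min\{pw,n\}$ columns, so the last two lines need Lemma~\ref{lem:eval} and Gaussian elimination on that many columns. Without its recursive calls, the algorithm thus costs $\softO(p^2nw^{\tau-1})$. A level of the recursion with field degree $\nu$ has at most $n/\nu$ calls, each for a space of dimension at most $w$. So each of the at most $\log_2n$ levels costs $\softO(P^2nw^{\tau-1})$.

For Problem~\ref{prob:roots}, choose a chain of divisors $\ell'$ from $\ell$ down to $1$ with prime quotients. At level $\ell'$, compute
\[
\gcrd(\Lambda,\,x^{n\ell'}-c)\qquad\text{for }c^{\ell/\ell'}=1.
\]
These polynomials form a tree, and we discard the subtrees whose root has degree $0$. Each node is obtained from its parent, or at the top from $\Lambda$, by Lemma~\ref{lem:power} and one $\gcrd$. By Lemma~\ref{lem:gcrd}, the degrees on each level add up to at most $t$. So the tree costs $\softO(P\Mul(t))$.

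The leaves are the polynomials $\gcrd(\Lambda,x^n-a^{bn})$. Substituting $a^bx$ for $x$ and normalizing gives the annihilator of $\ker\Lambda[a^b]$, to which we apply Algorithm~\ref{alg:descend}. The dimensions $w_b\le n$ of these kernels add up to at most $t$, so $\sum_bnw_b^{\tau-1}\le\Mul(t)$.
\end{proof}

\subsection{The Decoder}

Algorithm~\ref{alg:decode} combines these steps. For $h>1$, it finds the locator from one random combination of the constituent syndromes.

\begin{algorithm}[ht]
\caption{\textsf{Decode}}\label{alg:decode}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{$Y=C+E$ with $C\in\Code$ and $E$ of weight $\le t$}
\Output{$C$}
$s\gets$ syndrome of $Y$\;
\Repeat{$\deg\Omega<t$}{
$c\gets$ uniform in $\K^{1\times h}$ (for $h=1$, take $c=1$)\;
$\Gamma\gets$ locator for the syndrome $cs$\;
$\Omega\gets s\Gamma\bmod x^{2t}$\;
}
Compute all $U_b$ and $Z_b$ by Theorem~\ref{thm:roots}\;
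Compute all $\Omega[\xi^b]U_b$ and $\dot\Gamma[\xi^b]U_b$ by Lemma~\ref{lem:eval}\;
Compute all $E_b$ by Lemma~\ref{lem:forney}\;
\Return{$Y-E$}
\end{algorithm}

\begin{theorem}\label{thm:decoder}
Assume \eqref{eq:setting}. Algorithm~\ref{alg:decode} corrects every error of sum-rank weight at most $\ell r$. For every $\eps>0$, it can be implemented with
\[
O\big(P^2N^\eps\;\ell\;\MM(m,r,n)\big)
\]
operations in $\Fq$, in expectation if $m>n$. For $m=n$ it is deterministic, and it uses $\softO(N+P^2\Mul(\ell r))$ operations together with at most $2\ell$ products $\langle n,r,n\rangle$.
\end{theorem}

\begin{proof}
The polynomial $cs$ is the syndrome of $ce$, and $\ker(ce)[\xi^b]\supseteq\ker E_b$ for all $b$. So $\deg\Gamma=\wt(ce)\le w$. If the loop ends, then Lemma~\ref{lem:key} and this degree bound show that $\Gamma$ is a locator of $e$. By \eqref{eq:key}, $\Omega$ is then the vector in \eqref{eq:locator}, and Lemma~\ref{lem:forney} proves correctness.

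Conversely, if all these kernel inclusions are equalities, then $e$ and $ce$ have the same locators and the loop ends. A fixed vector outside $\ker E_b$ lies in $\ker(ce)[\xi^b]$ with probability $q^{-n}$. Each block has fewer than $q^n/(q-1)$ lines, so a round fails with probability at most $\ell/(q-1)\le1/4$.

The syndrome costs $\softO(N)$. The locator, the kernels, and the matrices $D_b^{-1}Z_b$ cost $\softO(P^2\Mul(t))$. The vector $\Omega$ and the matrices $\Omega[\xi^b]U_b$ are computed within the bounds of Lemma~\ref{lem:mult}. Let $w_b$ be the number of columns of $U_b$. Since $\sum_bw_b\le\ell r$, the final multiplications split into $\sum_b\lceil w_b/r\rceil\le2\ell$ products $\langle m,r,n\rangle$. This proves the claim for $m=n$. For the general bound, take $\tau$ close to $\omega$ and use
\[
\Mul(t)\,n^{\omega-\tau}\le\Bat(t)=\ell\,\tfrac rn\,\MM(m,n,n)\le\ell\,\MM(m,r,n),
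\]
where the last step is (M2).
\end{proof}

For example, let $\ell$, $m$, and $n$ be powers of $2$, or of $3$ in characteristic $2$. Then $P\le3$, and \eqref{eq:setting} holds for infinitely many $q$ of the given characteristic. If $r/n$ is bounded away from $1/2$, Theorems~\ref{thm:lower} and~\ref{thm:decoder} agree up to a factor $N^{o(1)}$.

\begin{corollary}\label{cor:subspace}
Let $\ell=1$. The subspace code formed by the row spaces of $[I\mid C^\top]$, $C\in\Code$, can be decoded from any basis of a space at distance at most $r$ from a codeword. The expected number of operations is $O(P^2N^\eps\,\MM(n,n,m))$.
\end{corollary}

\begin{proof}
Let $V$ be sent and $U$ be received, with basis $[A\mid B]$, and let $k$ be the rank of $A$. Select $k$ rows whose parts in $A$ are independent. Add $n-k$ unit vectors that make the left part invertible, and multiply by its inverse. This gives a matrix $[I\mid Y^\top]$ whose row space $V'$ satisfies $\dim(U\cap V')\ge k\ge\dim(U\cap V)$. So $V'$ is within distance $r$ of $U$, and within $2r$ of $V$. Thus $Y-C$ has rank at most $r$, and Theorem~\ref{thm:decoder} applies.
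\end{proof}

\section{Equivalence Over a Fixed Finite Field}\label{sec:fixed}

We now fix an arbitrary prime power $q$ and measure deterministic running time on a word RAM. Algorithms need not be algebraic, and they may use precomputed tables that depend only on the input dimensions. For $0<\rho\le1$, let $\beta(\rho)$ be the infimum of all $c$ such that $\langle n,\lceil n^\rho\rceil,n\rangle$ over $\Fq$ can be computed in time $O(n^c)$. Clearly
\begin{equation}\label{eq:beta}
2\le\beta(\rho)\le\omega(1,\rho,1),\qquad\beta(1)\le1-\rho+\beta(\rho).
\end{equation}

\subsection{The Code Family}

For a large integer $z$, let $\Pi$ be the set of primes in $(z,2z]$, and put
\[
n_k=\frac{q^k-1}{q-1},\qquad n=\prod_{k\in\Pi}n_k,\qquad d=\prod_{k\in\Pi}k,\qquad Q=q^d.
\]
We call these lengths $n$ \emph{admissible}.

\begin{lemma}\label{lem:lengths}
The numbers $d$ and $n_k$, $k\in\Pi$, are pairwise coprime and are all $n^{o(1)}$. We have $n\mid Q-1$ and $Q>4n$. Every large $n_0$ has an admissible length in $[n_0,n_0^{1+o(1)}]$.
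\end{lemma}

\begin{proof}
Let $p$ be a prime factor of $n_k$. If $q\equiv1\bmod p$, then $n_k\equiv k\bmod p$, so $p=k$ divides $q-1$. This is impossible for $z\ge q$. Hence $q$ has order $k$ modulo $p$. So $p$ determines $k$, and $p\ge2k+1>2z$ because $p$ and $k$ are odd. This proves coprimality, and $n\mid Q-1$ follows.

The size claims follow from $q^z\le n_k\le q^{2z}$, from $z^{|\Pi|}\le d\le(2z)^{|\Pi|}$, and from $|\Pi|\to\infty$. Increasing $z$ by one adds at most one prime to $\Pi$, and so multiplies $n$ by at most $n^{o(1)}$.
\end{proof}

We have $\F_{q^n}=\bigotimes_k\F_{q^{n_k}}$. Fix a basis of each factor and use the product basis. Let $\sigma$ be the Frobenius map of $\F_{q^n}$ over $\Fq$. Let $\mathcal G_{n,r}\subseteq\Fq^{n\times n}$ consist of the matrices of the maps $\sum_{i=2r}^{n-1}f_i\sigma^i$ with $f_i\in\F_{q^n}$. This is a Gabidulin code of minimum distance $2r+1$.

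Since $\gcd(n,d)=1$, the algebra $\F_Q\otimes\F_{q^n}$ is the field $\F_{Q^n}$, and the $\F_Q$-linear extension of $\sigma$ generates its Galois group over $\F_Q$. So Section~\ref{sec:upper} applies over $\F_Q$ with $h=\ell=1$, and its code contains $\mathcal G_{n,r}$ after a change of basis. Take $y=\prod_ky_k$, where $y_k\in\F_{Q^{n_k}}$ is an eigenvector of $\sigma$ whose eigenvalue has order $n_k$. The change from the product basis to the basis $(y^j)_j$ is then a Kronecker product of matrices of sizes $n_k$, followed by a monomial matrix. It takes time $n^{1+o(1)}$ per row or column.

An operation in $\F_Q$ takes time $n^{o(1)}$, and a matrix product over $\F_Q$ reduces to $d^2=n^{o(1)}$ products over $\Fq$.

\subsection{Matrix Multiplication by Decoding}

To multiply matrices with a decoder, we must produce a valid received word without knowing its error. This is possible because the syndrome of a product is cheaper to compute than the product itself.

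\begin{theorem}\label{thm:fixed}
Let $q$ be any prime power and $0<\rho<1$. Let $\gamma(\rho)$ be the infimum of all $c$ such that, for admissible $n$ and $r=\lceil n^\rho\rceil$, the code $\mathcal G_{n,r}$ can be decoded from $r$ rank errors in time $O(n^c)$. Then
\[
\gamma(\rho)=\beta(\rho).
\]
\end{theorem}

\begin{proof}
Take $\tau=\beta(1)+\eps$. Section~\ref{sec:upper} uses matrix multiplication only as a black box, and extending the field does not change ranks. By the second part of Theorem~\ref{thm:decoder}, decoding needs one product $\langle n,r,n\rangle$ over $\F_Q$ and further time $(n^2+nr^{\tau-1})n^{o(1)}$. By \eqref{eq:beta},
\[
1+\rho(\tau-1)\le\rho+\tau-1\le\beta(\rho)+\eps.
\]
Hence $\gamma(\rho)\le\beta(\rho)$.

Conversely, let $A\in\Fq^{n\times r}$ and $B\in\Fq^{r\times n}$. By Lemma~\ref{lem:lengths} and padding, we may assume that $n$ is admissible. The columns of $A$ are elements $u_j\in\F_{q^n}$, and the rows of $B$ are linear forms $\Tr(v_j\,\cdot)$ with $v_j\in\F_{q^n}$. Then $AB$ is the matrix of
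\[
\sum_{i<n}e_i\sigma^i,\qquad\text{where}\quad e_i=\sum_{j=1}^ru_j\,\sigma^i(v_j).
\]
Write $u_j$ and $v_j$ as polynomials in $y$ over $\F_Q$. Then $e_i$ is the reduction of $\sum_ju_j(y)v_j(\zeta^iy)$, which has degree less than $2n$. We evaluate it at the $2n$ points $\kappa\zeta^k$ from Lemma~\ref{lem:mult}. Its value at $\kappa\zeta^k$ is the $(k,k+i)$ entry of
\[
\big(u_j(\kappa\zeta^k)\big)_{k,j}\cdot\big(v_j(\kappa\zeta^{k'})\big)_{j,k'}.
\]
For $i<2r$, these entries form a band that is covered by $O(n/r)$ products $\langle r,r,r\rangle$. So we obtain $e_0,\dots,e_{2r-1}$ in time $n^{1+o(1)}r^{\tau-1}$.

By \eqref{eq:iso} and a change of basis, we compute the matrix $Y\in\Fq^{n\times n}$ of $\sum_{i<2r}e_i\sigma^i$ in time $n^{2+o(1)}$. Now $Y-AB\in\mathcal G_{n,r}$, and $AB$ has rank at most $r$. On input $Y$, the decoder therefore returns $Y-AB$, which gives $AB$. Since $\gamma(\rho)\ge2$, we conclude that
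\[
\beta(\rho)\le\max\{\gamma(\rho),\ 1-\rho+\rho\beta(1)\}.
\]
By \eqref{eq:beta}, the second term is at most $1-\rho^2+\rho\beta(\rho)$. This is strictly less than $\beta(\rho)$, because $\beta(\rho)\ge2>1+\rho$. Hence $\beta(\rho)\le\gamma(\rho)$.
\end{proof}

Since $\omega(1,1/2,1)=2$ over every field \cite{ABZ}, we get $\gamma(\rho)=2$ for $\rho\le1/2$. Letting $\rho\to1$ shows that a decoder for all square Gabidulin codes over $\Fq$ with running time $O(n^c)$ would multiply $n\times n$ matrices over $\Fq$ in time $O(n^{c+\eps})$ for every $\eps>0$.

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}

For operation counts that do not depend on the field size, correcting $r$ rank errors in each of $\ell$ blocks at constant rate costs $\ell\,\MM(m,r,n)$, and decoding a constant-rate subspace code costs $\MM(n,n,m)$, both up to factors $N^{o(1)}$. For square blocks and a constant fraction of errors, the decoders of \cite{BJPR} thus have the best exponent among all codes. For fewer errors or longer blocks, the best exponent is reached by Algorithm~\ref{alg:decode}.

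\subsection{Remarks on Generality}

The proofs of Theorems~\ref{thm:lower} and~\ref{thm:lowersub} give $q_0=2^{N^{O(1)}}J/\delta^2$. For a linear code over a small field, the theorems apply to every decoder that stays correct for the extended code over infinitely many extension fields. They do not apply to arbitrary Boolean algorithms. If $\omega>2$, the same statement over $\F_2$ would imply superlinear circuit lower bounds for an explicit function, which are not known. Theorem~\ref{thm:fixed} covers arbitrary algorithms, but only for Gabidulin codes.

\subsection{Open Problems}

Algorithm~\ref{alg:descend} needs a tower of subfields, and we do not know whether its complexity can be reached for prime $n$. For $m>n$, it would be interesting to remove the random choice in Algorithm~\ref{alg:decode}. Finally, we do not know whether the reduction in Theorem~\ref{thm:fixed} has an analog for every good code over $\F_2$.

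\end{document}
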